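\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\p}{\mathbb P}
\newcommand{\VMD}{\mathrm{VMD}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\ACMD}{\mathrm{ACMD}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}

\title[An elementary proof of the hierarchy theorem]{An elementary proof of the hierarchy theorem for the quadratic strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Kwak and Lee arranged the sharp upper bounds for the Betti numbers $\beta_{p,1}(X)$ of a projective variety into a sequence of hierarchies, and determined the varieties attaining them. Their proof draws on several substantial results about syzygies, among them Green's $K_{p,1}$-theorem.

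We give a short proof of their complete hierarchy theorem, with all extremal cases, from linear algebra and classical projective geometry. One interpolation lemma yields the bounds, their sharpness, and the Cohen--Macaulay property in the extremal cases. The required part of the $K_{p,1}$-theorem is proved by exchanging general points one at a time. The argument needs only the last two of the geometric conditions in the original hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero, and all varieties are integral. Throughout, $X\subseteq\p^r$ is a nondegenerate variety with $\dim X=n\geq1$, $\codim X=e\geq 1$ and $\deg X=d$. Write $S$ for the coordinate ring of $\p^r$, and $S_X=S/I_X$ for that of $X$. The \emph{quadratic strand} of $X$ consists of the numbers
\[
\beta_{p,1}(X)=\dim_\Bbbk\Tor^S_p(S_X,\Bbbk)_{p+1},\qquad p\geq1 .
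\]

\begin{notation}
We abbreviate ``arithmetically Cohen--Macaulay'' to ACM. As in \cite{HKL}, a nondegenerate variety $Z$ of dimension $N$ is called
\begin{itemize}
\item a $\VMD^N$ (variety of minimal degree) if $\deg Z=\codim Z+1$;
\item a $\dP^N$ (del Pezzo variety) if it is ACM and $\deg Z=\codim Z+2$;
\item an $\ACMD^N_j$ if it is ACM, $\deg Z=\codim Z+j$, and it lies on a $\VMD^{N+1}$.
\end{itemize}
\end{notation}

Bounds for the quadratic strand begin with the work of Castelnuovo and Fano on the number $\beta_{1,1}(X)$ of quadrics through $X$. For higher syzygies, the following results preceded the theorem considered here.
\begin{itemize}
\item Green's $K_{p,1}$-theorem \cite{Gr}, refined by Nagel and Pitteloud \cite{NP}, relates the nonvanishing of $\beta_{e,1}(X)$ and $\beta_{e-1,1}(X)$ to varieties of minimal degree.
\item K.~Han and Kwak \cite{HK} showed that varieties of minimal degree have the largest quadratic strand, and that del Pezzo varieties come next.
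\item J.~I.~Han, Kwak and Park \cite{HKP} settled the third case.
\end{itemize}
J.~I.~Han, Kwak and Lee \cite{HKL} extended these bounds by means of two conditions.

\begin{definition}[\cite{HKL}]
Let $k,m\geq0$, and put $d_i=2^{e-i}-(e-i)$. Condition $A_{k,m}$ asks that $\deg Y\geq\codim Y+1+m$ for every variety $Y\supseteq X$ of dimension $n+k$. Condition $P_{k,m}$ is the conjunction of $A_{0,d_0},\dots,A_{k-1,d_{k-1}}$ and $A_{k,m}$.
\end{definition}

For $c\geq 1$ and $0\leq m\leq c$, set
\[
B_p(c,m)=
\begin{cases}
p\binom{c+1}{p+1}-m\binom{c}{p-1}&\text{if }1\leq p\leq c+1-m,\\[3pt]
p\binom{c}{p+1}&\text{if }p\geq c+1-m.
\end{cases}
\]
The two expressions agree when $p=c+1-m$, because $(c+1-p)\binom{c}{p-1}=p\binom cp$. Our aim is to reprove the main theorem of \cite{HKL}, in the following form.

\begin{mainthm}[The complete hierarchy]\label{thmA}
Fix $0\leq k\leq e-1$ and $0\leq m\leq e-k$. Suppose that $X$ satisfies $A_{k,m}$ and, if $k\geq1$, also $A_{k-1,d_{k-1}}$. This holds in particular if $X$ satisfies $P_{k,m}$. Then
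\[
\beta_{p,1}(X)\leq B_p(e-k,m)\qquad\text{for every }p\geq1 .
\]
If $(k,m)=(e-1,1)$, all these bounds are zero and hence attained. Otherwise, they are all attained exactly when $X$ lies on
\begin{itemize}
\item[\textnormal{(i)}] a $\VMD^{n+k}$, in the case $m=0$;
\item[\textnormal{(ii)}] a $\dP^{n+k}$, in the case $m=1$;
\item[\textnormal{(iii)}] an $\ACMD^{n+k}_{m+1}$, in the case $2\leq m\leq e-k-1$;
\item[\textnormal{(iv)}] a $\VMD^{n+k+1}$, in the case $m=e-k$.
\end{itemize}
\end{mainthm}

For $k=0$ the hypothesis reads $d\geq e+1+m$, and one obtains the \emph{first hierarchy} of \cite{HKL}. The hardest point in Theorem~\ref{thmA} is to produce the variety of minimal degree in (iii) and (iv). In \cite{HKL} it is supplied by the following part of the $K_{p,1}$-theorem, of which we give a short direct proof.

\begin{mainthm}[\cite{Gr,NP}]\label{thmB}
If $e\geq2$, $d\geq e+3$ and $\beta_{e-1,1}(X)\neq0$, then $X$ lies on a $\VMD^{n+1}$.
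\end{mainthm}

Table~\ref{tab} compares the two proofs of Theorem~\ref{thmA}. None of the results in its middle column is assumed here.

\begin{table}[ht]
\small
\begin{tabular}{|p{0.2\linewidth}||p{0.36\linewidth}|p{0.34\linewidth}|}
\hline
Step & In \cite{HKL} & Here\\ \hline\hline
Bounds for $k=0$ & Green--Lazarsfeld theorem \cite{GL}, a formula for $\beta_{p,1}-\beta_{p-1,2}$, Lefschetz theorem & Restriction and interpolation (Lemmas~\ref{restrict} and~\ref{points})\\ \hline
The ACM property & Park's criterion \cite[Corollary 4.4]{Pa} & The same two lemmas\\ \hline
Containment in a VMD & The $K_{p,1}$-theorem & Exchange of general points\\ \hline
Passage to $k\geq1$ & Cases according to the dimension of the base locus of $(I_X)_2$ & One variety of dimension exactly $n+k$ (Lemma~\ref{reduce})\\ \hline
\end{tabular}
\vspace{3pt}
\caption{Ingredients of the two proofs}\label{tab}
\end{table}

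Several of the ideas below are borrowed. The plan of passing to a finite linear section, and the use of B\'ezout's theorem for $k\geq1$, come from \cite{HKL}. Lemma~\ref{restrict} is a form of Green's Lefschetz theorem \cite{Gr}. Lemma~\ref{points} is a form of \cite[Theorem 1]{GL}, and its proof follows the method of Castelnuovo and Green--Lazarsfeld of distributing the points between two linear spaces.

In the proof of Theorem~\ref{thmB}, the idea of studying the zero locus of a single syzygy through rational normal curves is Green's. The singular quadrics of Step~1 come from Ehbauer's projection of syzygies \cite{Eh}, and the lower bound $\binom e2$ for their number is known \cite[Proposition 3.26]{AN}. Kim, Moon and Park \cite{KMP} use that bound to show that the variety in Theorem~\ref{thmB} is unique for $e\geq3$, given that it exists. Here the bound, combined with the exchange argument of Step~3, proves existence.

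Section~\ref{prelim} lists the classical facts that we assume and describes linear syzygies concretely. The inequalities of Theorem~\ref{thmA} are proved in Section~\ref{bounds}. Theorem~\ref{thmB} and the cases of equality are proved in Section~\ref{extremal}.

\section{Preliminaries and classical facts}\label{prelim}

A set of at least $e+1$ points of $\p^e$ is \emph{in general position} if any $e+1$ of them are linearly independent. Besides B\'ezout's theorem and the Koszul resolution of $\Bbbk$, we use four standard facts.

\begin{itemize}
\item[(F1)] Let $h_1,\dots,h_n$ be general linear forms. For $i<n$, the section of $X$ by the linear space $h_1=\dots=h_i=0$ is a variety of dimension $n-i$ and degree $d$ spanning that space. The section $\Gamma=X\cap\Lambda$ by the $e$-plane $\Lambda=\{h_1=\dots=h_n=0\}$ consists of $d\geq e+1$ points in general position \cite[Lecture 18]{Ha}, \cite[Chapter III, \S1]{ACGH}. We call $\Gamma$ a \emph{general point section}, and we take its ideal and Betti numbers in $\Lambda\cong\p^e$.
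\item[(F2)] If $h_0$ is one more general linear form, then $S_X$ is a finite module of rank $d$ over $\Bbbk[h_0,\dots,h_n]$. It is free if and only if $X$ is ACM, and in that case $X$ and $\Gamma$ have the same graded Betti numbers (see \cite{BH}).
\item[(F3)] For $e\geq2$, any $e+3$ points in general position in $\p^e$ lie on a rational normal curve $C$. The space $(I_C)_2$ has dimension $\binom e2$, and its zero locus is $C$ \cite[Lecture 1]{Ha}.
\item[(F4)] Varieties of minimal degree are ACM \cite{EH}.
\end{itemize}

Let $E=\Bbbk^{r+1}$ and $V=E^*=S_1$. We use the same letter for a point of $\p^r$ and for a chosen vector representing it. An element $\sigma\in\bigwedge^aV\otimes S_b$ can be read in two ways. It is an alternating multilinear map
\[
E^a\to S_b,\qquad (u_1,\dots,u_a)\mapsto\sigma[u_1,\dots,u_a],
\]
and it is a polynomial map $x\mapsto\sigma(x)$ from $E$ to $\bigwedge^aV$. The Koszul differential $\partial$ is $S$-linear, and $(\partial\sigma)(x)$ is the contraction of $\sigma(x)$ with $x$.

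For $p\geq 1$, let $K_p$ be the kernel of $\partial$ on $\bigwedge^{p-1}V\otimes S_2$. Thus $K_1=S_2$, and for $p\geq2$ the space $K_p$ is defined by the identity
\begin{equation}\label{cycle}
\sigma[x,u_2,\dots,u_{p-1}](x)=0\qquad\text{for all }x,u_2,\dots,u_{p-1}\in E.
\end{equation}
Equivalently, $\sigma(x)\in\bigwedge^{p-1}x^\perp$ for every point $x$, where $x^\perp\subseteq V$ is the space of linear forms vanishing at $x$. The Koszul complex gives an exact sequence
\begin{equation}\label{koszul}
\textstyle 0\to\bigwedge^{p+1}V\to\bigwedge^pV\otimes S_1\to K_p\to0 .
\end{equation}
For a nondegenerate algebraic set $Z\subseteq \p^r$, put
\[
\textstyle K_p(Z)=K_p\cap\bigl(\bigwedge^{p-1}V\otimes(I_Z)_2\bigr)=\{\sigma\in K_p:\sigma(x)=0\text{ for all }x\in Z\}.
\]
Since $(I_Z)_1=0$, this space is $\Tor_{p-1}(I_Z,\Bbbk)_{p+1}$. Hence $\beta_{p,1}(Z)=\dim K_p(Z)$. In particular, $\beta_{p,1}(Z)$ depends only on $(I_Z)_2$, and $Z\subseteq Z'$ implies $\beta_{p,1}(Z)\geq\beta_{p,1}(Z')$.

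\begin{lemma}\label{restrict}
If $\Gamma$ is a general point section of $X$, then the restriction map $K_p(X)\to K_p(\Gamma)$ is injective for every $p\geq1$.
\end{lemma}

\begin{proof}
By (F1), it is enough to treat restriction to one hyperplane $H=\{h=0\}\subseteq E$. Suppose that $\sigma\in K_p(X)$ restricts to zero. For $u_1,\dots,u_{p-1}\in H$, the quadric $\sigma[u_1,\dots,u_{p-1}]\in I_X$ is then divisible by $h$. It is therefore zero, as $I_X$ is prime and $(I_X)_1=0$. This settles $p=1$. For $p\geq 2$, choose $w\in E$ with $h(w)=1$. Since $x-h(x)w\in H$ for all $x\in E$, identity \eqref{cycle} gives
\[
0=\sigma[x,u_2,\dots,u_{p-1}](x)=h(x)\,\sigma[w,u_2,\dots,u_{p-1}](x).
\]
So $\sigma[w,u_2,\dots,u_{p-1}]=0$ as well, and $\sigma=0$.
\end{proof}

\section{Hierarchy of upper bounds}\label{bounds}

We begin with finite sets.

\begin{lemma}[Interpolation]\label{points}
Let $\Gamma\subseteq\p^e$ consist of $e+1+m$ points in general position, where $m\geq0$.
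\begin{itemize}
\item[\textnormal{(a)}] For all $p\geq1$ we have $\beta_{p,1}(\Gamma)\geq p\binom{e+1}{p+1}-m\binom e{p-1}$, with equality if $p\leq e+1-m$.
\item[\textnormal{(b)}] If $m\leq e-1$, then $I_\Gamma$ is generated by quadrics.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof $S$, $V$ and $K_p$ refer to $\p^e$.

(a) The space $K_p(\Gamma)$ is the kernel of the evaluation map
\[
\textstyle \ev_p\colon K_p\longrightarrow\bigoplus_{x\in\Gamma}\bigwedge^{p-1}x^\perp .
\]
By \eqref{koszul}, the dimension of the source minus that of the target is
\[
(e+1)\binom{e+1}{p}-\binom{e+1}{p+1}-(e+1+m)\binom{e}{p-1}=p\binom{e+1}{p+1}-m\binom{e}{p-1}.
\]
It remains to show that $\ev_p$ is surjective when $p\leq e+1-m$.

Fix $v_0\in\Gamma$, extend it to a basis $v_0,\dots,v_e$ of points of $\Gamma$, and let $z_0,\dots,z_e$ be the dual basis. The products $z_T=\bigwedge_{i\in T}z_i$, for $T\subseteq\{1,\dots,e\}$ with $|T|=p-1$, form a basis of $\bigwedge^{p-1}v_0^\perp$. The element
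\[
\textstyle\theta=\partial(z_0\wedge z_T)\in\bigwedge^{p-1}V\otimes S_1
\]
takes the value $z_T$ at $v_0$, and vanishes at the $e+1-p$ points $v_j$ with $j\notin T\cup\{0\}$. Apart from these points and $v_0$, the set $\Gamma$ has $m+p-1\leq e$ points. By general position, some linear form $\ell$ vanishes on them and has $\ell(v_0)=1$. Then $\ell\theta\in K_p$ takes the value $z_T$ at $v_0$ and vanishes on the rest of $\Gamma$. As $v_0$ and $T$ were arbitrary, $\ev_p$ is surjective.

(b) Let $f\in(I_\Gamma)_j$ with $j\geq3$, and write $f=\partial\tau$ with $\tau\in V\otimes S_{j-1}$. For $x\in\Gamma$, the equation $f(x)=0$ says that $\tau(x)\in x^\perp$. Choose a linear form $h$ with no zero on $\Gamma$. Since $\ev_2$ is surjective, there is $\sigma\in K_2$ such that $\tau-h^{j-3}\sigma$ vanishes on $\Gamma$. Hence $f=\partial(\tau-h^{j-3}\sigma)\in S_1\cdot(I_\Gamma)_{j-1}$.
\end{proof}

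\begin{proposition}[The first hierarchy]\label{first}
If $0\leq m\leq e$ and $d\geq e+1+m$, then $\beta_{p,1}(X)\leq B_p(e,m)$ for all $p\geq1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{restrict}, it suffices to bound $\beta_{p,1}(\Gamma)$ for a general point section $\Gamma$. If $p>e+1$, then $\bigwedge^{p-1}x^\perp=0$ for all $x\in\p^e$, so $K_p(\Gamma)=0$. Otherwise put $m'=\min(m,e+1-p)$, and apply Lemma~\ref{points}(a) to a subset of $\Gamma$ with $e+1+m'$ points. This gives
\[
\beta_{p,1}(\Gamma)\leq p\binom{e+1}{p+1}-m'\binom e{p-1}=B_p(e,m).\qedhere
\]
\end{proof}

The next lemma reduces every hierarchy to the first.

\begin{lemma}\label{reduce}
Under the hypotheses of Theorem~\ref{thmA}, put $c=e-k$. There is a variety $Y\supseteq X$ of codimension $c$ in $\p^r$ such that $(I_Y)_2=(I_X)_2$ and $\deg Y\geq c+1+m$.
\end{lemma}

\begin{proof}
We construct varieties $\p^r=Y_0\supset Y_1\supset\dots\supset Y_e=X$ with $\codim Y_j=j$. Given $Y_j$ with $j<e$, choose a form $f_j\in I_X$ that does not vanish on $Y_j$, taking a quadric whenever possible. Let $Y_{j+1}$ be an irreducible component of $Y_j\cap\{f_j=0\}$ containing $X$.

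Put $Y=Y_c$. The degree bound is condition $A_{k,m}$. Suppose that some quadric in $I_X$ does not vanish on $Y$. Then $k\geq1$, and this quadric vanishes on none of $Y_0,\dots,Y_c$. So $f_0,\dots,f_c$ are all quadrics, and B\'ezout's theorem gives
\[
\deg Y_{c+1}\leq2^{c+1}=\codim Y_{c+1}+d_{k-1}.
\]
This contradicts $A_{k-1,d_{k-1}}$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thmA}]
The variety $Y$ of Lemma~\ref{reduce} is nondegenerate because it contains $X$. By Proposition~\ref{first}, we get $\beta_{p,1}(X)=\beta_{p,1}(Y)\leq B_p(e-k,m)$.
\end{proof}

\section{Extremal varieties in all hierarchies}\label{extremal}

We first examine equality for $p=1$. The next statement is known \cite[Corollary 4.4]{Pa}, and it follows quickly from Lemma~\ref{points}.

\begin{proposition}\label{acm}
Suppose that $0\leq m\leq e-1$, $d\geq e+1+m$ and $\beta_{1,1}(X)=\binom{e+1}2-m$. Then $d=e+1+m$ and $X$ is ACM.
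\end{proposition}

\begin{proof}
If $d>e+1+m$, then Proposition~\ref{first} gives $\beta_{1,1}(X)\leq\binom{e+1}2-m-1$. So $d=e+1+m$. By Lemmas~\ref{restrict} and~\ref{points}(a), the restriction $(I_X)_2\to(I_\Gamma)_2$ to a general point section is an injection between spaces of the same dimension. By Lemma~\ref{points}(b), the map $I_X\to I_\Gamma$ is therefore surjective, that is, $S_X/(h_1,\dots,h_n)=S_\Gamma$. As $h_0$ is a nonzerodivisor on $S_\Gamma$, we get $\dim_\Bbbk S_X/(h_0,\dots,h_n)=d$. Thus the $\Bbbk[h_0,\dots,h_n]$-module $S_X$, which has rank $d$, is generated by $d$ elements. Hence it is free, and $X$ is ACM by (F2).
\end{proof}

We now turn to $p=e-1$. For a quadric $Q$, we write $Q(x,y)$ for the symmetric bilinear form with $Q(x,x)=Q(x)$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take a nonzero $\sigma\in K_{e-1}(X)$. Let $J\subseteq(I_X)_2$ be the span of all the quadrics $\sigma[u_1,\dots,u_{e-2}]$, and let $Z\supseteq X$ be the zero locus of $J$. We will show that a general $e$-plane meets $Z$ in a rational normal curve.

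Choose general points $v_0,\dots,v_r\in X$. They form a basis of $E$, and they have two further properties.
\begin{itemize}
\item[(G1)] $\sigma[v_{i_1},\dots,v_{i_{e-2}}](v_{i_{e-1}},v_{i_e})\neq0$ for all distinct indices $i_1,\dots,i_e$.
\item[(G2)] Any $e+1$ of the points span an $e$-plane as in (F1).
\end{itemize}
Indeed, the expression in (G1) is a nonzero multilinear form in $e$ vectors. Since $X$ spans $E$, it does not vanish identically on the irreducible variety $X^e$. Property (G2) holds because, by (F1), the map $X^{e+1}\dashrightarrow\mathbb G(e,r)$ sending points to their span is dominant.

For a set $T\subseteq\{0,\dots,r\}$ of $e-2$ indices, let $Q_T$ be the quadric obtained by applying $\sigma$ to the $v_i$ with $i\in T$, in increasing order. These quadrics span $J$. For $U\subseteq\{0,\dots,r\}$, let $J_U$ be the span of the $Q_T$ with $T\subseteq U$.

\smallskip
\emph{Step 1. The quadric $Q_T$ is singular at $v_i$ for each $i\in T$. If $|U|=e$, then $\dim J_U=\binom e2$.}

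The first claim is empty for $e=2$. For $e\geq 3$, let $Q=\sigma[u_1,\dots,u_{e-2}]$ with $u_1\in X$. Substitute $x=u_1+ty$ in \eqref{cycle}. The coefficient of $t$ is
\[
2Q(u_1,y)+\sigma[y,u_2,\dots,u_{e-2}](u_1)=0 .
\]
The second term is zero because $u_1\in X$. So $Q(u_1,y)=0$ for all $y\in E$. As $\sigma$ is alternating, the first claim follows.

Now let $|U|=e$, let $T\subseteq U$, and let $i\neq j$ be in $U$. By the first claim and (G1), we have $Q_T(v_i,v_j)\neq0$ if and only if $T=U\setminus\{i,j\}$. Hence the $\binom e2$ quadrics $Q_T$ with $T\subseteq U$ are linearly independent.

\smallskip
\emph{Step 2. Let $U\subset W\subseteq\{0,\dots,r\}$ with $|U|=e$ and $|W|=e+1$, and let $\Lambda$ be the span of the $v_i$ with $i\in W$. Then $J_U=J_W$, and the zero locus of $J_W$ in $\Lambda$ is a rational normal curve.}

Since $d\geq e+3$, (G2) and (F3) give a rational normal curve $C\subseteq\Lambda$ through the $v_i$ with $i\in W$ and two more points of $X\cap\Lambda$. For $T\subseteq W$, the quadric $Q_T$ vanishes at these $e+3$ points and is singular at $e-2$ of them. This gives at least $2e+1$ zeros, counted with multiplicity, on a curve of degree $e$. So $Q_T$ vanishes on $C$. By Lemma~\ref{restrict} with $p=1$, restriction to $\Lambda$ gives
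\[
J_U\subseteq J_W\hookrightarrow(I_C)_2 .
\]
Both ends have dimension $\binom e2$. Hence $J_U=J_W$, and $J_W$ cuts out $C$ in $\Lambda$.

\smallskip
\emph{Step 3. If $|W|=e+1$, then $J_W=J$.}

By Step 2, the space $J_U$ with $|U|=e$ does not change when one index of $U$ is exchanged for another. Any two sets of $e$ indices are linked by such exchanges, so all these spaces coincide. Every $Q_T$ lies in one of them, so they all equal $J$. Hence $J_W=J$.

\smallskip
The set $Z$ does not depend on the points $v_i$, and $X^{e+1}\dashrightarrow\mathbb G(e,r)$ is dominant. So Steps 2 and 3 show that $Z\cap\Lambda$ is a rational normal curve $C$ for a general $e$-plane $\Lambda$. Let $Z'$ be an irreducible component of $Z$ containing $X$. Since $\dim Z'\geq n$ and $\Lambda$ is general of codimension $n$, some point of $Z'\cap\Lambda$ lies on no other component of $Z$. As $C$ is irreducible, it follows that $Z'\cap\Lambda=C$. Therefore $\dim Z'=n+1$ and $\deg Z'=e=\codim Z'+1$. Finally, $Z'$ is nondegenerate because it contains $X$.
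\end{proof}

\begin{proof}[Proof of the cases of equality in Theorem~\ref{thmA}]
Put $c=e-k$. Since $B_p(1,1)=0$ for all $p$, we may assume $(c,m)\neq(1,1)$. Then $m\leq c-1$ in cases (i), (ii) and (iii), and $m\geq2$ in cases (iii) and (iv).

Suppose that all the bounds are attained. Let $Y$ be as in Lemma~\ref{reduce}, so that $\dim Y=n+k$ and $\beta_{p,1}(Y)=B_p(c,m)$ for all $p$.
\begin{itemize}
\item If $m\leq c-1$, then $Y$ is ACM of degree $c+1+m$ by Proposition~\ref{acm}.
\item If $m\geq2$, then $c\geq 2$, $\deg Y\geq c+3$ and $\beta_{c-1,1}(Y)=c-1\neq0$. So $Y$ lies on a $\VMD^{n+k+1}$ by Theorem~\ref{thmB}.
\end{itemize}
These two statements give the required variety in all four cases.

Conversely, suppose that $X$ lies on an ACM variety $Z$ of codimension $a\geq 1$ and degree $a+1+b$. By (F2) and Lemma~\ref{points}(a),
\begin{equation}\label{lower}
\beta_{p,1}(X)\geq\beta_{p,1}(Z)\geq p\binom{a+1}{p+1}-b\binom{a}{p-1}\qquad\text{for all }p\geq1 .
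\end{equation}
By (F4), this applies to varieties of minimal degree, with $b=0$.

In cases (i), (ii) and (iii), we use \eqref{lower} with $(a,b)=(c,m)$ and get $\beta_{p,1}(X)\geq B_p(c,m)$ for $p\leq c+1-m$. This suffices in cases (i) and (ii), since $B_p(c,m)=0$ for $p>c$. In cases (iii) and (iv), the variety $X$ lies on a $\VMD^{n+k+1}$. So \eqref{lower} with $(a,b)=(c-1,0)$ gives $\beta_{p,1}(X)\geq p\binom c{p+1}=B_p(c,m)$ for $p\geq c+1-m$. This covers the remaining values of $p$ in case (iii), and all $p\geq1$ in case (iv). Together with the inequalities of Section~\ref{bounds}, we obtain equality for every $p$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[AN]{AN} M.~Aprodu and J.~Nagel, \emph{Koszul cohomology and algebraic geometry}, University Lecture Series 52, Amer. Math. Soc., 2010.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

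\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Eh]{Eh} S.~Ehbauer, \emph{Syzygies of points in projective space and applications}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994, 145--170.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{On varieties of minimal degree (a centennial account)}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 3--13.

\bibitem[Gr]{Gr} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Some results on the syzygies of finite sets and algebraic curves}, Compositio Math. 67 (1988), 301--314.

\bibitem[HKL]{HKL} J.~I.~Han, S.~Kwak and W.~Lee, \emph{Hierarchical structure of graded Betti numbers in the quadratic strand}, arXiv preprint, December 2025.

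\bibitem[HKP]{HKP} J.~I.~Han, S.~Kwak and E.~Park, \emph{Characterization of projective varieties beyond varieties of minimal degree and del Pezzo varieties}, J. Algebra 636 (2023).

\bibitem[HK]{HK} K.~Han and S.~Kwak, \emph{Sharp bounds for higher linear syzygies and classifications of projective varieties}, Math. Ann. 361 (2015), 535--561.

\bibitem[Ha]{Ha} J.~Harris, \emph{Algebraic geometry: a first course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[KMP]{KMP} Y.~Kim, H.~Moon and E.~Park, \emph{Some remarks on the $\mathcal K_{p,1}$ theorem}, arXiv:2404.03293.

\bibitem[NP]{NP} U.~Nagel and Y.~Pitteloud, \emph{On graded Betti numbers and geometrical properties of projective varieties}, Manuscripta Math. 84 (1994), 291--314.

\bibitem[Pa]{Pa} E.~Park, \emph{On hypersurfaces containing projective varieties}, Forum Math. 27 (2015), 843--875.

\end{thebibliography}
\end{document}
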